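\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\U}{\mathbb U}\newcommand{\V}{\mathbb V}\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}\newcommand{\St}{\mathbb S}\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathscr F}\newcommand{\G}{\mathscr G}\newcommand{\TT}{\mathscr T}
\newcommand{\CC}{\mathscr C}\newcommand{\Fn}{\mathscr F^{(n)}}
\newcommand{\e}{\varepsilon}\newcommand{\Ave}{\operatorname{Ave}}

\begin{document}
\title{Admissible families of Rochberg spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cabello S\'anchez, Castillo and Corr\^ea proved that the Rochberg spaces of an acceptable space of analytic functions are, up to equivalent norms, the fibres of another acceptable space. We obtain equality of norms and decide whether ``acceptable'' can be replaced by ``admissible''. An admissible space containing the jets exists on a subdomain exactly when a Szeg\H o condition holds. On the whole domain there may be no admissible space with the right fibres at all. We also prove reiteration for Rochberg spaces without extra hypotheses and compute all their derived spaces.
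\end{abstract}
\maketitle

\section{Introduction}

This paper is about the dependence of the higher order derived spaces of complex interpolation on the base point. Let $\F$ be a Banach space of analytic functions from a domain $\U$ to a Banach space $\Sigma$. The \emph{jet} of order $n$ of $f\in\F$ at $z$ is
$$J_zf=\Big(\frac{f^{(n-1)}(z)}{(n-1)!},\dots,f'(z),f(z)\Big),$$
and the \emph{Rochberg space} $\Fn_z=\{J_zf:f\in\F\}$ carries the quotient norm \cite{Ro,CCK}. The spaces $\F_z=\F_z^{(1)}$ are the \emph{fibres} of $\F$. Complex interpolation of couples and of families \cite{CCRSW} leads to the \emph{admissible} spaces of Kalton and Montgomery-Smith \cite{KM}. It is therefore natural to ask whether, for fixed $n$, the spaces $\Fn_z$ are again the fibres of an admissible space.

Cabello S\'anchez, Castillo and Corr\^ea \cite{CCC} introduced the wider class of \emph{acceptable} spaces to get around this question. Their main result \cite[Theorem 6.8]{CCC} says that if $\F$ is acceptable, then there is an acceptable $\TT$ which contains the functions $Jf:z\mapsto J_zf$ isometrically and has $\TT_z=\Fn_z$ with equivalent norms. They point out that an admissible $\TT$ cannot be taken for granted, but give no counterexample. We know of no later improvement of their theorem; see \cite{CP,CGP} for subsequent work on Rochberg spaces.

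Our first concern is the best form of that theorem. It holds with \emph{equal} norms (Theorem \ref{th:iso}). If $\F\ne0$ is admissible, $n\geq2$ and $\V$ is a simply connected subdomain of $\U$, then an \emph{admissible} space on $\V$ containing the jets exists if and only if
$$\int_\T\log\frac1{1-|\omega|}<\infty,$$
where $\omega:\D\to\D$ is the inclusion $\V\subset\U$ read in conformal coordinates. In that case its fibres can be taken to be the Rochberg spaces, with a distortion that is optimal up to a constant and a logarithmic factor (Theorem \ref{th:szego}). The condition fails for $\V=\U$. Giving up the jets does not help: there is an admissible $\F$ whose Rochberg spaces of any order $n\ge2$ are not the fibres of any admissible space on $\U$ (Theorem \ref{th:counter}).

Our second concern is the interpolation and derivation of the new families. The identity $[X^{(n)}_a,X^{(n)}_b]_c=X_c^{(n)}$ is proved in \cite[Proposition 6.1]{CCC} for regular couples under a density hypothesis. Its analogue for families \cite[Proposition 6.4]{CCC} assumes that the Rochberg spaces form an admissible interpolation family. We remove these assumptions; for couples and $n=1$ this was done by Cwikel \cite{Cw}. We also show that, if $\TT$ is the space attached to the order $m$, then
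$$\TT^{(n)}_z\simeq\F_z^{(m+n-1)}\oplus\F_z^{(m+n-3)}\oplus\dots\oplus\F_z^{(|m-n|+1)}.$$
This proves the tentative conjecture that closes \cite[\S7]{CCC}, where the cases $m=2$ and $n=2$ are treated.

The paper is arranged as follows. Section 2, \emph{Spaces of analytic functions}, contains the definitions and the isometric theorem. Section 3, \emph{Duality for admissible spaces}, supplies the main tool: every functional on one Rochberg space continues analytically to all the others, with Hardy space estimates. Section 4, \emph{Admissible spaces on subdomains}, proves the Szeg\H o criterion. Section 5, \emph{Interpolation of Rochberg spaces}, deals with couples and families, and Section 6, \emph{Iterated derivation}, with the decomposition above. Section 7, \emph{Counterexamples on the whole domain}, gives the negative results and states what is left open.

\subsection{Notation}
The domains $\V\subset\U$ are conformally equivalent to the disc $\D$. We write $\varphi_z:\U\to\D$ and $\psi_z:\V\to\D$ for conformal maps vanishing at $z$. Normalized Lebesgue measure on $\T$ is $\sigma$, the Poisson integral is $P[\,\cdot\,]$, the Smirnov class is $N^+$, and $\tau_kh=h^{(k)}/k!$. For Hardy spaces see \cite{Ga}. We put $\|h\|_{H^1_z(\V)}=\|h\circ\psi_z^{-1}\|_{H^1}$. Unless otherwise stated jets have order $n$, and $\|\cdot\|_z$ is the norm of $\Fn_z$. Results of \cite{CCC} are numbered as in its arXiv version.

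\section{Spaces of analytic functions}

Let $A^\infty_\U$ be the Fr\'echet algebra of the functions $\sum_{k\geq 0} c_k\varphi^k$, where $\varphi:\U\to\D$ is conformal and $(c_k)$ is rapidly decreasing. It does not depend on $\varphi$ and embeds continuously in $H^\infty(\U)$ \cite[Appendix]{CCC}.

\begin{definition}
Let $\F$ be a Banach space of analytic functions $\U\to\Sigma$ with bounded evaluations $\delta_z$. Assume that, for every conformal $\varphi:\U\to\D$, an analytic $f:\U\to\Sigma$ belongs to $\F$ if and only if $\varphi f$ does. Then $\F$ is \emph{admissible} if always $\|\varphi f\|=\|f\|$. It is \emph{acceptable} if $K^{-1}\|f\|\le\|\varphi f\|\le K\|f\|$ for some $K=K[\varphi]$ and the pointwise product maps $A^\infty_\U\times\F$ continuously into $\F$.
\end{definition}

Admissible spaces are acceptable \cite[Lemma 2.3]{CCC}. If $\F$ is acceptable, then $u\mapsto J_u\in L(\F,\Sigma^n)$ is analytic, and for every conformal $\varphi:\U\to\D$
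\begin{equation}\label{eq:ker}
\ker J_u=\varphi_u^n\F=(\varphi-\varphi(u))^n\F,
\end{equation}
because $(\varphi-\varphi(u))/\varphi_u$ is invertible in $A^\infty_\U$. We shall also use that every scalar jet at $z$ is the jet of a polynomial in $\varphi_z$.

For $\Phi\in H^\infty(\V,\F)$ put $\widehat\Phi(u)=J_u\big(\Phi(u)\big)$. This is an analytic function $\V\to\Sigma^n$.

\begin{lemma}\label{lem:div}
Let $\F$ be acceptable, $z\in\V$ and $K=K[\varphi_z]$. If $\widehat\Phi(z)=0$, then $\widehat\Phi=\psi_z\widehat\Psi$ with $\|\Psi\|_\infty\le(1+K^n(1+K)^n)\|\Phi\|_\infty$. If the range of $\Phi$ spans a finite dimensional space, so does that of $\Psi$.
\end{lemma}

\begin{proof}
Write $\Phi(z)=\varphi_z^nf$ with $\|f\|\le K^n\|\Phi\|_\infty$ and put $\Theta(u)=(\varphi_z-\varphi_z(u))^nf$. Then $\widehat\Theta=0$, $\Theta(z)=\Phi(z)$ and $\|\Theta\|_\infty\le(1+K)^n\|f\|$. Take $\Psi=(\Phi-\Theta)/\psi_z$ and apply the Schwarz lemma.
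\end{proof}

\begin{theorem}\label{th:iso}
If $\F$ is acceptable on $\U$, there is an acceptable space $\TT$ of functions $\U\to\Sigma^n$ such that $\|Jf\|_\TT=\|f\|$ for all $f\in\F$ and $\TT_z=\Fn_z$, with equal norms, for all $z\in\U$.
\end{theorem}

\begin{proof}
Give $\mathscr S=\{\widehat\Phi:\Phi\in H^\infty(\U,\F)\}$ the quotient norm. It is a Banach space and a contractive $H^\infty(\U)$-module, and $\|F(z)\|_z\le\|F\|_{\mathscr S}$. Constant functions $\Phi$ show that $\|Jf\|_{\mathscr S}\le\|f\|$. By Lemma \ref{lem:div} with $\V=\U$, the space $\mathscr S$ is acceptable. Let $F_0$ be the last coordinate of $F$ and put
$$\TT=\{F\in\mathscr S:F_0\in\F\},\qquad\|F\|_\TT=\max(\|F\|_{\mathscr S},\|F_0\|_\F).$$
This space is complete, and it is acceptable because $\mathscr S$ and $\F$ are. We have $\|Jf\|_\TT=\|f\|$ and $\|F(z)\|_z\le\|F\|_\TT$, and these two facts give the assertion about the fibres.
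\end{proof}

\section{Duality for admissible spaces}

The duality theorems of \cite{CCRSW} and \cite[\S5]{CCC} rely on a given family of boundary spaces. We need one for an abstract admissible space. The first step is Fisher's theorem on convex combinations of finite Blaschke products \cite{Fi}, which we prove by Bernard's averaging argument (see \cite[Chapter V]{Ga}).

\begin{lemma}\label{lem:poly}
If $\F$ is admissible and $\varphi:\U\to\D$ is conformal, then $\|p(\varphi)f\|\le\|p\|_{H^\infty}\|f\|$ for all polynomials $p$ and all $f\in\F$.
\end{lemma}

\begin{proof}
Let $\|p\|_{H^\infty}<1$, $k=\deg p$ and $p^*(\zeta)=\zeta^k\overline{p(1/\bar\zeta)}$. For $\alpha\in\T$ the function $B_\alpha=(p+\alpha\zeta^k)/(1+\alpha p^*)$ is analytic on $\overline\D$ and unimodular on $\T$. So it is a finite Blaschke product, and $\|B_\alpha(\varphi)f\|=\|f\|$. The Taylor coefficients of $B_\alpha$ form a continuous $\ell_1$-valued function of $\alpha$, and $\int B_\alpha\,d\sigma(\alpha)=p$. Hence $p(\varphi)f=\int B_\alpha(\varphi)f\,d\sigma(\alpha)$, a Bochner integral in $\F$.
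\end{proof}

\begin{proposition}\label{prop:dual}
Let $\F$ be admissible, $n\ge1$, $z\in\U$, $\varphi=\varphi_z$, and let $\lambda\in(\Fn_z)^*$ have norm at most $1$. There are a linear contraction $g:\F\to H^1$ and functionals $\gamma_u\in(\Fn_u)^*$, $u\in\U$, such that $\gamma_z=\lambda$ and:
\begin{itemize}
\item[(a)] if $f$ vanishes to order $k$ at $u$, then $gf$ vanishes to order $k$ at $\varphi(u)$;
\item[(b)] $\gamma_u(J_uf)=\tau_{n-1}(gf)(\varphi(u))$;
\item[(c)] $\|\gamma_u\|\le(1-|\varphi(u)|)^{-n}$;
\item[(d)] $(1-|\varphi(u)|)^{n-1}|\gamma_u(J_uf)|\le P[|gf|](\varphi(u))$.
\end{itemize}
\end{proposition}

\begin{proof}
Norm the space of meromorphic functions $\mathscr L=\bigcup_{k\ge0}\varphi^{-k}\F$ by $\|\varphi^{-k}f\|=\|f\|$; this is consistent since $\F$ is admissible. By Lemma \ref{lem:poly}, $\|q(\varphi)f\|\le\|q\|_{C(\T)}\|f\|$ for every Laurent polynomial $q$. Extend $\lambda\circ J_z$ to $\Lambda\in\mathscr L^*$ with $\|\Lambda\|\le1$. For each $f\in\F$ there is a unique measure $\mu_f$ on $\T$ such that
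$$\int q\,d\mu_f=\Lambda\big(\varphi^{n-1}q(\varphi)f\big)\quad\text{for all }q,$$
and $\|\mu_f\|\le\|f\|$. For $k\ge1$ we have $\int\xi^kd\mu_f=\lambda(J_z(\varphi^{n-1+k}f))=0$. By the F.~and M.~Riesz theorem, $\mu_f=(gf)\,\sigma$ with $gf\in H^1$.

The map $g$ is linear and contractive, and $g(\varphi f)(\zeta)=\zeta\,gf(\zeta)$. Together with \eqref{eq:ker} this proves (a), so that (b) defines $\gamma_u$. The choice $q(\xi)=\xi^{1-n}$ gives $\gamma_z=\lambda$. For $h\in H^1$, Cauchy's formula gives
$$|\tau_{n-1}h(\zeta)|\le\int_\T\frac{|h(\xi)|}{|\xi-\zeta|^n}\,d\sigma(\xi),$$
whence (c). For $n\ge2$ one has $|\xi-\zeta|^{-n}\le(1-|\zeta|)^{1-n}(1-|\zeta|^2)|\xi-\zeta|^{-2}$, which yields (d). For $n=1$, (d) follows from Poisson's formula.
\end{proof}

We call $\gamma=(\gamma_u)$ a \emph{continuation} of $\lambda$, and we write $\gamma F$ for the function $u\mapsto\gamma_u(F(u))$. When $n=1$, (b) shows that $\|\gamma f\|_{H^1_z(\U)}\le\|f\|$.

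\section{Admissible spaces on subdomains}

For $z\in\V$ put $\omega_z=\varphi_z\circ\psi_z^{-1}:\D\to\D$ and
$$\kappa(z)=\exp\int_\T\log\frac1{1-|\omega_z|}\,d\sigma\in[1,\infty].$$
Changing $z$ composes $\omega_z$ on both sides with automorphisms of $\D$. This alters $1-|\omega_z|$ and $\sigma$ by locally bounded factors, so $\kappa$ is either identically infinite or locally bounded. In the latter case we call $\V$ a \emph{Szeg\H o subdomain}. Let then $O_z$ be the outer function with $|O_z|=1-|\omega_z|$ on $\T$ and $O_z(0)=1/\kappa(z)$. Jensen's inequality gives
\begin{equation}\label{eq:outer}
|O_z|\le1-P[|\omega_z|]\le1-|\omega_z|\quad\text{on }\D.
\end{equation}

Relatively compact subdomains are Szeg\H o, and $\kappa(z)=1/(1-r)$ if $\V=\{|\varphi_z|<r\}$. The domain $\U$ itself is not. If $\U$ is the strip $\St=\{0<\Re u<1\}$ and $0<a<b<1$, then $\St_{a,b}=\{a<\Re u<b\}$ is Szeg\H o. Indeed, its harmonic measure decays exponentially, while
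\begin{equation}\label{eq:strip}
(1-|\varphi_z(u)|)^{-1}\le C_{a,b,z}\,e^{\pi|\Im u|}\qquad(a\le\Re u\le b).
\end{equation}

\begin{theorem}\label{th:szego}
Let $\F\neq0$ be admissible on $\U$, let $\V\subset\U$ and $n\ge2$. The following are equivalent:
\begin{itemize}
\item[(i)] $\V$ is a Szeg\H o subdomain.
\item[(ii)] Some admissible space on $\V$ contains $Jf$ for every $f\in\F$.
\item[(iii)] There is an admissible space $\TT$ of functions $\V\to\Sigma^n$ such that $\|Jf\|_\TT\le\|f\|$ for all $f\in\F$ and, for all $z\in\V$, one has $\TT_z=\Fn_z$ and
$$\|x\|_{\TT_z}\le\|x\|_z\le\kappa(z)^{n-1}\|x\|_{\TT_z}.$$
\end{itemize}
Moreover, if $\TT$ is any admissible space on $\V$ with $\|Jf\|_\TT\le\|f\|$ for all $f$, and $\|x\|_z\le D\|x\|_{\TT_z}$ for all $x\in\Fn_z$, then
\begin{equation}\label{eq:lower}
D\ge\frac{(\kappa(z)/4e)^{n-1}}{(2+\log_2\kappa(z))^2}.
\end{equation}
The denominator can be omitted when $\V=\{|\varphi_z|<r\}$.
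\end{theorem}

\subsection{The construction}
We isolate the passage from analytic families of functionals to admissible spaces, since it will be used twice.

\begin{lemma}\label{lem:constr}
Let $\F$ be acceptable and $c:\V\to[1,\infty)$ locally bounded. Suppose that for each $z\in\V$ and each $\lambda$ in the unit ball of $(\Fn_z)^*$ there are $\eta_u\in(\Fn_u)^*$, $u\in\V$, such that $\eta_z=\lambda/c(z)$ and $\|\eta Jf\|_{H^1_z(\V)}\le\|f\|$ for all $f\in\F$. Then {\rm(iii)} holds with $c$ in place of $\kappa^{n-1}$.
\end{lemma}

\begin{proof}
Let $\mathscr P$ be the space of finite sums $\sum a_jJf_j$ with $a_j\in H^\infty(\V)$ and $f_j\in\F$. Choose one $\eta$ for each pair $(z,\lambda)$ and put
$$\|F\|=\sup_{(z,\lambda)}\|\eta F\|_{H^1_z(\V)}\qquad(F\in\mathscr P).$$
Then $\|aJf\|\le\|a\|_\infty\|f\|$, multiplication by a conformal map $\V\to\D$ is an isometry, and
\begin{equation}\label{eq:eval}
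\|F(z)\|_z\le c(z)\|F\|.
\end{equation}
Thus a Cauchy sequence $(F_k)$ in $\mathscr P$ converges in $\Fn_z$ at each $z$, and locally uniformly in $\Sigma^n$. Suppose that the limit is $0$. Then each sequence $(\eta F_k)$ is Cauchy in $H^1_z(\V)$ and pointwise null, so it tends to $0$ in norm. Hence $\|F_k\|\le\limsup_j\|F_k-F_j\|\to0$. The completion $\TT$ of $\mathscr P$ is therefore a space of analytic functions. It satisfies \eqref{eq:eval}, and its fibres are as stated.

It remains to check that $G\in\TT$ whenever $G$ is analytic and $F=\psi_zG\in\TT$. Take $F_k\in\mathscr P$ converging to $F$. By \eqref{eq:eval}, $F_k(z)=J_zf_k$ with $\|f_k\|\to0$. By Lemma \ref{lem:div}, $F_k-Jf_k=\psi_zG_k$ with $G_k\in\mathscr P$. The sequence $(G_k)$ is Cauchy and its limit is $G$.
\end{proof}

\begin{proof}[Proof of {\rm(i)}$\Rightarrow${\rm(iii)}]
Given $z$ and $\lambda$, take a continuation $\gamma$ and put $\eta_u=O_z(\psi_z(u))^{n-1}\gamma_u$. Then $\eta_z=\kappa(z)^{1-n}\lambda$. By \eqref{eq:outer} and Proposition \ref{prop:dual}(d), the analytic function $\eta Jf$ is dominated on $\V$ by the harmonic function $P[|gf|]\circ\varphi_z$, whose value at $z$ is $\|gf\|_{H^1}\le\|f\|$. So $\|\eta Jf\|_{H^1_z(\V)}\le\|f\|$ and Lemma \ref{lem:constr} applies.
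\end{proof}

\subsection{The obstruction}
Since (iii)$\Rightarrow$(ii) is trivial, the following argument completes the proof of Theorem \ref{th:szego}.

\begin{proof}[Proof of {\rm(ii)}$\Rightarrow${\rm(i)} and of \eqref{eq:lower}]
Let $\TT$ be as in (ii). By the closed graph theorem we may rescale its norm so that $\|Jf\|_\TT\le\|f\|$. Fix $z\in\V$ and write $\varphi=\varphi_z$, $\omega=\omega_z$, $\kappa=\kappa(z)$. Take $f\in\F$ with $f(z)\ne0$; one exists, since zeros can be divided out. Put $x=J_z(\varphi^{n-1}f)\neq0$.

Apply Proposition \ref{prop:dual}, with order $1$, to the space $\TT$ and a functional that norms $x$ in $\TT_z$. Let $\gamma$ be the continuation and define
$$h_k(u)=\gamma_u\Big(J_u\big((\varphi^k-\varphi(u)^k)^{n-1}f\big)\Big)\qquad(u\in\V,\ k\ge1).$$
Expanding the power, and using $\|\gamma J(\varphi^jf)\|_{H^1_z(\V)}\le\|f\|$ for all $j$, we get $\|h_k\|_{H^1_z(\V)}\le2^{n-1}\|f\|$. On the other hand, the jet that appears in $h_k(u)$ is
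$$\big((k\varphi(u)^{k-1}\varphi'(u))^{n-1}f(u),0,\dots,0\big),$$
so $h_k=(k\varphi^{k-1})^{n-1}h_1$. Thus $h=h_1\circ\psi_z^{-1}\in H^1$ satisfies $h(0)=\|x\|_{\TT_z}>0$ and
$$\int_\T|h|\,(k|\omega|^{k-1})^{n-1}d\sigma\le2^{n-1}\|f\|\qquad(k\ge1).$$
In particular $|\omega|<1$ almost everywhere. Put $t=-\log_2(1-|\omega|)$ and $E_j=\{j\le t<j+1\}$ for $j\ge0$. On $E_j$, with $k=2^j$, we have $|\omega|^{k-1}\ge1/e$ and $k\ge2^{t-1}$. Hence
\begin{equation}\label{eq:Ej}
\int_{E_j}|h|\,2^{(n-1)t}d\sigma\le(4e)^{n-1}\|f\|.
\end{equation}
Adding these inequalities with the weights $1/((j+1)(j+2))$ gives
$$\int_\T|h|\,2^{(n-1)t}(2+t)^{-2}d\sigma\le(4e)^{n-1}\|f\|.$$
As $\log|h|$ is integrable, so is $t$. This is (i), and $\int t\,d\sigma=\log_2\kappa$. From Jensen's inequality and $\log h(0)\le\int\log|h|\,d\sigma$ we now obtain
$$\|x\|_{\TT_z}\,\kappa^{n-1}(2+\log_2\kappa)^{-2}\le(4e)^{n-1}\|f\|.$$
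The vector $x$ depends only on $f(z)$. Every function with jet $x$ at $z$ has the form $\varphi^{n-1}f_1$ with $f_1(z)=f(z)$, so $\|x\|_z=\|f(z)\|_{\F_z}$. Minimizing over $f$ gives \eqref{eq:lower}. If $\V=\{|\varphi|<r\}$, then $t$ is constant and \eqref{eq:Ej} can be used directly.
\end{proof}

\subsection{Acceptable spaces are locally admissible}
We use a theorem of Leiterer \cite{Le}, see \cite[\S3.2]{LN}. Let $T:\D\to L(X,Y)$ be analytic with every $T(\zeta)$ onto. Then $\mu\mapsto T\mu$ is an open surjection between the Fr\'echet spaces of $X$-valued and $Y$-valued analytic functions on $\D$.

\begin{proposition}
If $\F$ is acceptable, $n\ge1$ and $\V$ is relatively compact in $\U$, then Theorem \ref{th:szego}{\rm(iii)} holds with a constant in place of $\kappa^{n-1}$.
\end{proposition}

\begin{proof}
Fix a conformal $\varphi:\U\to\D$, let $M$ be multiplication by $\varphi$ on $\F$, and put $T(\zeta)=(M^*-\zeta)^n$. By \eqref{eq:ker}, $(M-\varphi(u))^n$ is injective with closed range $\ker J_u$. So $T(\varphi(u))$ is onto and its kernel is $(\Fn_u)^*\subset\F^*$.

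Let $\lambda\in(\Fn_z)^*$, $\|\lambda\|\le1$. The polynomial $y(\zeta)=T(\zeta)\lambda/(\zeta-\varphi(z))$ is bounded on $\D$ by $n(\|M\|+1)^{n-1}$. By Leiterer's theorem, $y=T\mu$ with $\mu$ analytic and $\|\mu\|\le C$ on $\varphi(\V)$, where $C$ does not depend on $z$ or $\lambda$. Apply Lemma \ref{lem:constr} with $c=1+2C$ and
$\eta_u=c^{-1}\big(\lambda-(\varphi(u)-\varphi(z))\mu(\varphi(u))\big)\in\ker T(\varphi(u))$.
\end{proof}

\section{Interpolation of Rochberg spaces}

Both reiteration theorems come from a maximum principle. Note that if $\V$ is Szeg\H o, then $|\omega_z|<1$ almost everywhere, so almost all boundary values of $\psi_z^{-1}$ lie in $\U$.

\begin{lemma}\label{lem:max}
Let $\F$ be admissible. Let $\Delta$ be a subspace of $\Sigma$ such that each $x\in\Delta$ has a multiple $\rho x\in\F$ with $\rho:\U\to\C$ analytic and zero-free.
\begin{itemize}
\item[(a)] For $d\in\Delta^n$, the function $u\mapsto\|d\|_u$ is finite, locally bounded and lower semicontinuous on $\U$.
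\item[(b)] Let $\V$ be a Szeg\H o subdomain on which each of these functions is bounded. Let $G=\sum p_jd_j$ be a finite sum with $d_j\in\Delta^n$ and $p_j\circ\psi_z^{-1}\in N^+$. If $\|G(v)\|_v\le1$ for almost every boundary value $v=\psi_z^{-1}(\xi)$, then $\|G(z)\|_z\le\kappa(z)^n$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\varphi:\U\to\D$ conformal, the scalar jets $J_u(\varphi^j\rho)$, $0\le j<n$, form a basis of $\C^n$ that depends analytically on $u$. So each $d\in\Delta^n$ is a finite sum $\sum a_j(u)J_uf_j$ with $f_j\in\F$ and $a_j$ analytic on $\U$. This gives local boundedness, and shows that $u\mapsto\gamma_u(d)$ is analytic for every continuation $\gamma$. If $\gamma_z$ norms $d$, then
$\|d\|_u\ge(1-|\varphi_z(u)|)^n|\gamma_u(d)|\to\|d\|_z$ as $u\to z$. This proves (a).

For (b), let $\gamma_z$ norm $G(z)$. By \eqref{eq:outer} and Proposition \ref{prop:dual}(c), the functions $O_z^n\cdot(\gamma d_j)\circ\psi_z^{-1}$ are bounded. Hence $O_z^n\cdot(\gamma G)\circ\psi_z^{-1}$ is in $N^+$. Its boundary values have modulus at most $1$, and so does its value $\kappa(z)^{-n}\|G(z)\|_z$ at the origin.
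\end{proof}

\subsection{Couples}
Let $(X_0,X_1)$ be any Banach couple, $\Sigma=X_0+X_1$ and $\Delta=X_0\cap X_1$. The Calder\'on space $\CC$ consists of the bounded continuous functions $\overline\St\to\Sigma$ that are analytic in $\St$ and are bounded and continuous into $X_j$ on $\Re w=j$, for $j=0,1$. Its norm is $\max_j\sup_t\|f(j+it)\|_{X_j}$, and it is admissible. Its Rochberg spaces $X^{(n)}_z$ depend only on $\Re z$. The subspace $\CC_0$ of functions whose boundary norms vanish at infinity has the same Rochberg spaces, with the same norms \cite[\S3]{CCC}. The span $\CC_{00}$ of the functions $e^{\delta w^2+\mu w}x$, with $\delta>0$, $\mu\in\mathbb R$ and $x$ in a given dense subspace of $\Delta$, is dense in $\CC_0$ \cite[Lemma 4.2.3]{BL}.

The next proposition answers the question raised after \cite[Proposition 6.1]{CCC}. Its proof uses a Fourier decomposition in the spirit of the discrete description of the complex method in \cite{Cw}.

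\begin{proposition}\label{prop:dense}
For $0<a<b<1$, the space $\Delta^n$ is dense in $X_a^{(n)}\cap X_b^{(n)}$.
\end{proposition}

\begin{proof}
Identify $\Sigma^n$ with $\Sigma\otimes\C[s]/(s^n)$, so that $J_zf=f(z+s)$. Let $\|\cdot\|_0$ and $\|\cdot\|_1$ be the maximum norms of $X_0^n$ and $X_1^n$. For $0<\theta<1$, $d\in\Delta^n$ and $\mu\in\mathbb R$,
\begin{equation}\label{eq:J}
\|d\|_\theta\le C_{\theta,n}\max_{j=0,1}e^{(j-\theta)\mu}\|e^{-\mu s}d\|_j .
\end{equation}
Indeed, if $e^{-\mu s}d=\sum_{k<n} d_ks^k$, then $d$ is the jet at $\theta$ of $e^{\mu(w-\theta)}\sum d_kq_k(w)$, where $q_k$ is a polynomial in $\varphi_\theta$ with jet $s^k$.

Let $x\in X_b^{(n)}$. Multiplication by a scalar jet preserves $X_b^{(n)}$, so $x=J_bf$ with $e^{-w^2}f\in\CC$. Put
$$v(\mu)=\frac1{2\pi}\int_{\mathbb R}f(j+it)e^{-\mu(j+it)}dt.$$
By Cauchy's theorem this does not depend on $j\in[0,1]$. So $v:\mathbb R\to\Delta$ is continuous, and by the Riemann--Lebesgue lemma $e^{j\mu}\|v(\mu)\|_{X_j}\to0$ as $|\mu|\to\infty$, for $j=0,1$. Fourier inversion gives $f(w)=\int e^{\mu w}v(\mu)\,d\mu$ on $\St$. Thus $x=Q_\nu+P_\nu$ for every real $\nu$, where
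$$Q_\nu=\int_{-\infty}^\nu e^{\mu(b+s)}v(\mu)\,d\mu\in X_0^n,\qquad P_\nu=\int_\nu^\infty e^{\mu(b+s)}v(\mu)\,d\mu\in X_1^n.$$
By \eqref{eq:J}, the integrand has norm $O(e^{\mu(b-a)})$ in $X_a^{(n)}$. Therefore
\begin{equation}\label{eq:Q}
Q_\nu\in X_a^{(n)},\qquad\|Q_\nu\|_a\to0\quad(\nu\to-\infty).
\end{equation}

\emph{Suppose first that $x\in X_0^n\cap X_b^{(n)}$.} Then $P_\nu\in\Delta^n$, and
$$e^{-\nu(b+s)}P_\nu=\int_0^\infty e^{\mu(b+s)}v(\nu+\mu)\,d\mu=e^{-\nu(b+s)}x-\int_{-\infty}^0e^{\mu(b+s)}v(\nu+\mu)\,d\mu.$$
As $\nu\to+\infty$, dominated convergence shows that the middle expression is $o(e^{-\nu})$ in $X_1^n$ and that the last one is $o(1)$ in $X_0^n$. By \eqref{eq:J}, $\|P_\nu\|_b\to0$.

The functions $f_R(w)=\int_{-R}^R(1-|\mu|/R)e^{\mu w}v(\mu)\,d\mu$ are the convolutions of $f$ with the Fej\'er kernel along vertical lines, so they converge to $f$ in $\CC$. Put
$$d_R=x-\frac1R\int_0^RQ_{-\nu}\,d\nu=J_bf_R+\frac1R\int_0^RP_\nu\,d\nu.$$
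The second expression shows that $d_R\in\Delta^n$ and $\|x-d_R\|_b\to0$. The first, with \eqref{eq:Q}, shows that $x\in X_a^{(n)}$ and $\|x-d_R\|_a\to0$.

Let $E$ be the closure of $\Delta^n$ in $X_a^{(n)}\cap X_b^{(n)}$. We have proved that $X_0^n\cap X_b^{(n)}\subset E$, and the reflection $w\mapsto1-w$ gives $X_1^n\cap X_a^{(n)}\subset E$. Now let $x\in X_a^{(n)}\cap X_b^{(n)}$ be arbitrary. By \eqref{eq:Q}, $P_0=x-Q_0\in X_1^n\cap X_a^{(n)}\subset E$. Consequently $Q_0=x-P_0\in X_0^n\cap X_b^{(n)}\subset E$, and $x\in E$.
\end{proof}

\begin{theorem}\label{th:couples}
Let $(X_0,X_1)$ be any Banach couple, $n\ge1$ and $0<a<c<b<1$. Let $Y_c=[X_a^{(n)},X_b^{(n)}]_c$, computed on $\St_{a,b}$. Then $Y_c=X_c^{(n)}$ and
$\|x\|_{Y_c}\le\|x\|_c\le\kappa(c)^n\|x\|_{Y_c}$, where $\kappa$ refers to $\St_{a,b}\subset\St$.
\end{theorem}

\begin{proof}
As in \cite{CCC}, $J$ maps $\CC_{00}$, and hence $\CC_0$, contractively into the space $\CC_0(X_a^{(n)},X_b^{(n)})$ on $\St_{a,b}$. This gives the first inequality. Lemma \ref{lem:max} applies with $\rho=1$ and $\V=\St_{a,b}$, because $\|d\|_u$ depends only on $\Re u$. It gives $\|G(c)\|_c\le\kappa(c)^n\|G\|$ for the functions $G\in\CC_{00}(X_a^{(n)},X_b^{(n)})$ built with vectors of $\Delta^n$. By Proposition \ref{prop:dense} these are dense in $\CC_0(X_a^{(n)},X_b^{(n)})$. Since $X_c^{(n)}$ is complete and embeds continuously in $\Sigma^n$, the estimate passes to the closure.
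\end{proof}

\subsection{Families}
We keep the conventions of \cite[\S2.2]{CCC}. An \emph{interpolation family} $\mathcal X=(X_v)_{v\in\partial\U}$ consists of Banach spaces continuously embedded in $\Sigma$, together with a subspace $\Delta$ of their intersection. For $x\in\Delta$, the function $v\mapsto\|x\|_{X_v}$ is required to be measurable and to satisfy $\|x\|_\Sigma\le k(v)\|x\|_{X_v}$ for a fixed $k$. Both $\log^+\|x\|_{X_v}$ and $\log^+k$ must be integrable for harmonic measure.

Let $\G(\mathcal X)$ be the space of finite sums $f=\sum p_jx_j$, with $x_j\in\Delta$ and $p_j$ of Smirnov class, such that $\|f\|=\operatorname{ess\,sup}_v\|f(v)\|_{X_v}$ is finite. Let $\F(\mathcal X)$ be its completion. The family is \emph{admissible} if $\F(\mathcal X)$ is. Equivalently, $\G(\mathcal X)\cap\ker\delta_z$ is dense in $\ker\delta_z$ for every $z$ \cite[Lemma 2.5]{CCC}. We write $X_z^{(n)}=\F(\mathcal X)^{(n)}_z$.

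\begin{theorem}
Let $\mathcal X$ be an admissible interpolation family on $\U$. Let $\V$ be a relatively compact subdomain on which interpolation families are defined, for instance a Jordan domain. Then $\mathcal Y=(X_v^{(n)})_{v\in\partial\V}$ is an admissible interpolation family with intersection space $\Delta^n$. For $z\in\V$, the fibre $Y_z$ of $\F(\mathcal Y)$ equals $X_z^{(n)}$, and
$\|x\|_{Y_z}\le\|x\|_z\le\kappa(z)^n\|x\|_{Y_z}$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:max} applies, with $\rho$ the outer function of modulus $1/\max(1,\|x\|_{X_v})$. By part (a), $v\mapsto\|d\|_v$ is bounded and Borel on $\partial\V$ for $d\in\Delta^n$. The inclusions $X_v^{(n)}\to\Sigma^n$ are uniformly bounded on $\partial\V$. So $\mathcal Y$ is an interpolation family. The map $J$ is contractive from $\G(\mathcal X)$ to $\G(\mathcal Y)$, and part (b) gives $\|G(z)\|_z\le\kappa(z)^n\|G\|$ on $\G(\mathcal Y)$. Passing to completions identifies the fibres.

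For admissibility, note first that the norm of $d\in\Delta^n$ in $X_z^{(n)}$ can be computed within $\G(\mathcal X)$. Indeed, choose $f_0\in\G(\mathcal X)$ with $J_zf_0=d$. Every other representative is $f_0+\varphi_z^nf_1$, and $f_1$ can be approximated from $\G(\mathcal X)$. Now let $G\in\F(\mathcal Y)$ vanish at $z$, and let $G_k\in\G(\mathcal Y)$ converge to $G$. Then $\|G_k(z)\|_z\to0$, so $G_k(z)=J_zf_k$ with $f_k\in\G(\mathcal X)$ and $\|f_k\|\to0$. The functions $G_k-Jf_k\in\G(\mathcal Y)$ vanish at $z$ and converge to $G$.
\end{proof}

\section{Iterated derivation}

In this section $J^m$ denotes the jet of order $m$. The theorem applies to the spaces $\TT$ built above and to that of \cite[Theorem 6.8]{CCC}.

\begin{theorem}\label{th:CG}
Let $\F$ be acceptable on $\U$ and $z\in\V\subset\U$. Let $\TT$ be an acceptable space on $\V$ that contains $J^mf$ for all $f\in\F$ and has $\TT_z=\F_z^{(m)}$. Then, for every $n\geq1$, the subspace $\TT_z^{(n)}$ of $\Sigma^{mn}$ does not depend on the choice of $\TT$, and an invertible scalar matrix induces an isomorphism
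$$\TT_z^{(n)}\simeq\bigoplus_{0\le k<\min(m,n)}\F_z^{(m+n-1-2k)}.$$
\end{theorem}

\begin{proof}
Let $R=\C[s,t]/(s^m,t^n)$ and $\ell=s+t$. Identify $\Sigma^m$ with $\Sigma\otimes\C[s]/(s^m)$, so that $\TT^{(n)}_z=\{F(z+t):F\in\TT\}\subset\Sigma\otimes R$. For $F=J^mf$ we have $F(z+t)=f(z+\ell)$. Put $W=\{f(z+\ell):f\in\F\}$.

We claim that $\TT_z^{(n)}$ equals $RW$, the $R$-module generated by $W$. Multiplying by polynomials in $\varphi_z$ and in $\psi_z$, we see that $\ell W\subset W$ and $t\,\TT_z^{(n)}\subset\TT_z^{(n)}$. Since $t$ and $\ell$ generate $R$, it follows that $RW\subset\TT_z^{(n)}$. Conversely, each $F\in\TT$ can be written as $J^mf_0+\psi_zF_1$ with $f_0\in\F$ and $F_1\in\TT$. Iterating,
$$F=\sum_{j<n}\psi_z^jJ^mf_j+\psi_z^nF_n,$$
whence $F(z+t)\in RW$. This proves the claim.

Now $\C[s]/(s^m)$ is the irreducible $\mathfrak{sl}_2$-module of dimension $m$, with highest weight vector $1$ and lowering operator $s$. The same holds for $\C[t]/(t^n)$, and $\ell$ is the lowering operator of the tensor product $R$. By the Clebsch--Gordan rule \cite[Lecture 11]{FH}, there are $v_k\in R$, $0\le k<\min(m,n)$, with $v_0=1$ and the following property. Setting $r_k=m+n-1-2k$, one has $\ell^{r_k}v_k=0$, and the vectors $\ell^jv_k$, $0\le j<r_k$, form a basis of $R$.

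It follows that $RW=\sum_kv_kW$, and
$$\sum_kv_kf_k(z+\ell)=\sum_k\sum_{j<r_k}\tau_jf_k(z)\,\ell^jv_k.$$
So taking coordinates in this basis is a bijection from $\TT_z^{(n)}$ onto $\bigoplus_k\F_z^{(r_k)}$. It is an isomorphism by the closed graph theorem.
\end{proof}

In \cite[\S7]{CCC} the space $\TT_z^{(n)}$ is called $F[m,n]$, and the map $J_z^{m+n-1}f\mapsto f(z+\ell)$ is called $E_{m,n}$. This map is the inclusion of the summand $k=0$. Hence $E_{m,n}$ is an embedding with complemented range, and for $m,n\geq2$ the quotient is isomorphic to $F[m-1,n-1]$, as conjectured there. In particular $F[3,3]\simeq\F_z^{(5)}\oplus\F_z^{(3)}\oplus\F_z$.

\section{Counterexamples on the whole domain}

Theorem \ref{th:szego} excludes admissible spaces on $\U$ that contain the jets. It leaves room for an unrelated admissible space with the same fibres, and we now rule this out. Let $d_{BM}$ denote the Banach--Mazur distance.

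\begin{theorem}\label{th:counter}
On every domain $\U$ there is an admissible space $\F$, with values in a Banach space $\Sigma$, such that for every $n\ge2$:
\begin{itemize}
\item[(a)] there is no admissible space $\TT$ on $\U$, whatever its ambient space, for which $z\mapsto d_{BM}(\TT_z,\Fn_z)$ is locally bounded;
\item[(b)] there is no admissible space $\TT$ of functions $\U\to\Sigma^n$ such that $\TT_z=\Fn_z$, as sets, for all $z\in\U$.
\end{itemize}
\end{theorem}

\subsection{Type constants along an admissible family}
As in \cite{ELP} and \cite[\S4]{CCC}, twisting will be detected by averages over signs. Put
$$\beta_N(X)=\sup\Big\{\Ave_{\e_i=\pm1}\Big\|\frac1N\sum_{i=1}^N\e_ix_i\Big\|:\|x_i\|\le1\Big\}.$$
Then $\beta_N(X)\le1$ and $\beta_N(X)\le d_{BM}(X,Y)\beta_N(Y)$.

\begin{lemma}\label{lem:type}
Let $\TT$ be admissible on $\U$, $z\in\U$ and $N\geq1$. There is an analytic $h:\U\to\overline\D$ such that
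$$|h(z)|\ge\tfrac13\beta_N(\TT_z),\qquad|h(u)|\le\frac{\beta_N(\TT_u)}{1-|\varphi_z(u)|}\quad(u\in\U).$$
\end{lemma}

\begin{proof}
Choose $F_1,\dots,F_N$ in the unit ball of $\TT$ so that $F_\e=\frac1N\sum\e_iF_i$ satisfies $\Ave\|F_\e(z)\|_{\TT_z}\ge\frac e3\beta_N(\TT_z)$. Let $\gamma^\e$ be a continuation, of order $1$, of a functional that norms $F_\e(z)$. Put $h_0=\Ave\gamma^\e F_\e$. Then $\|h_0\|_{H^1_z(\U)}\le1$ and $h_0(z)\ge\frac e3\beta_N(\TT_z)$, and $h_0$ obeys the required upper estimate by Proposition \ref{prop:dual}(c). Multiply $h_0$ by the outer function of boundary modulus $\min(1,1/|h_0|)$. This factor is bounded by $1$, and its modulus at $z$ is at least $1/e$ because $\log^+|h_0|\le|h_0|$.
\end{proof}

\subsection{The example}
We interpolate between $\ell_2$ and $\ell_1$ on an annulus and fold the annulus onto an ellipse. Let $\mathbb A=\{\frac12<|w|<2\}$, $\pi(w)=w+1/w$ and $\mathbb E=\pi(\mathbb A)$. Then $\mathbb E$ is the interior of an ellipse, and $\pi$ sends both boundary circles onto $\partial\mathbb E$. Let $\mathscr A$ be the space of sequences $f=(f_i)$ of functions in the Hardy space $H^2(\mathbb A)$ such that
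$$\|f\|^2=\int_\T\|f(2\xi)\|_{\ell_1}^2\,d\sigma+\int_\T\|f(\xi/2)\|_{\ell_2}^2\,d\sigma<\infty.$$
It is a Banach space, continuously contained in $H^2(\mathbb A,\ell_2)$, and a contractive $H^\infty(\mathbb A)$-module.

Every analytic $f:\mathbb A\to\ell_2$ can be written uniquely as
$$f(w)=f^0(\pi(w))+wf^1(\pi(w))$$
with $f^0,f^1$ analytic on $\mathbb E$; here $f^1(\pi(w))=(f(w)-f(1/w))/(w-1/w)$. Define
$$\F=\{(f^1,f^0):f\in\mathscr A\},\qquad\|(f^1,f^0)\|=\|f\|.$$
Evaluations are bounded. Multiplying $(f^1,f^0)$ by a conformal $\varphi:\mathbb E\to\D$ amounts to multiplying $f$ by $\varphi\circ\pi$, which is continuous on $\overline{\mathbb A}$ and unimodular on $\partial\mathbb A$. Hence $\F$ is admissible. For $w_0\ne\pm1$, the map $\pi$ is locally invertible at $w_0$ and at $1/w_0$. So $\Fn_{\pi(w_0)}$ is the quotient of $\mathscr A$ by the functions that vanish to order $n$ at both points.

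\begin{lemma}\label{lem:beta}
Let $1<r<2$. There are $c,C>0$, depending only on $r$ and $n$, such that for all $|w_0|=r$, all integers $M\ge n$ and $N=16^M$,
$$c\,M^{n-1}(r/2)^M\le\beta_N\big(\Fn_{\pi(w_0)}\big)\le C\,M^{n-1}(r/2)^M.$$
\end{lemma}

\begin{proof}
Let $f_\e$ be the signed average of $N$ elements of the unit ball of $\mathscr A$. The triangle inequality on the outer circle and the parallelogram law on the inner one give
$$\Ave\|w^{-M}f_\e\|^2\le4^{-M}+4^M/N=2\cdot4^{-M}.$$
Let $q$ be the polynomial of degree less than $2n$ that has the same jets as $w^M$ at $w_0$ and $1/w_0$. The data are bounded by $M^{n-1}r^M$ and the nodes are at least $r-1/r$ apart, so $\sup_{\mathbb A}|q|\le CM^{n-1}r^M$. Since $qw^{-M}f_\e$ and $f_\e$ have the same class in the quotient, the upper bound follows.

For the lower bound put $L_\e f(w)=(w/2)^M\sum_{i\le N}\e_if_i(w)$. Its modulus is at most $\|f(w)\|_{\ell_1}$ on the outer circle. On the inner circle it is at most $4^{-M}\sqrt N\|f(w)\|_{\ell_2}=\|f(w)\|_{\ell_2}$. Thus $L_\e:\mathscr A\to H^2(\mathbb A)$ is a contraction, and $f\mapsto(L_\e f)^{(n-1)}(w_0)$ defines a functional on $\Fn_{\pi(w_0)}$ whose norm is bounded in terms of $r$ and $n$. The constant functions $e_i$ have norm $\sqrt2$, and $L_\e(\frac1N\sum\e_ie_i)=(w/2)^M$. The derivative of order $n-1$ of this function at $w_0$ has modulus at least $cM^{n-1}(r/2)^M$.
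\end{proof}

\begin{proof}[Proof of Theorem \ref{th:counter}{\rm(a)}]
A conformal change of variable preserves admissibility and the isometry class of $\Fn_z=\F/\ker J_z$. So we may assume $\U=\mathbb E$. Suppose that $\TT$ exists. Put $r=2^{1/3}$, $\rho=2^{2/3}$ and $N=16^M$. Take $h$ from Lemma \ref{lem:type} at $z=\pi(\rho)$ and set
$$H(w)=(2/w)^Mh(\pi(w)).$$
By Lemma \ref{lem:beta} there are $c,C>0$, independent of $M$, such that $|H(\rho)|\ge cM^{n-1}$ and $|H|\le CM^{n-1}$ on $|w|=r$. Also $\limsup|H(w)|\le1$ as $|w|\to2$. As $\rho^2=2r$, Hadamard's three circles theorem gives
$$cM^{n-1}\le(CM^{n-1})^{1/2},$$
which is false for large $M$.
\end{proof}

\subsection{Equality of fibres as sets}
To obtain (b) we change the ambient space so that local uniformity becomes automatic. The next lemma is a variant of Shneiberg's stability argument; compare \cite{KMi}.

\begin{lemma}\label{lem:closed}
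Let $\TT$ be an acceptable space with values in $Y$, and suppose that $\TT_z$ is closed in $Y$. Then the norms of $\TT_u$ and $Y$ are equivalent on $\TT_u$, uniformly for $u$ near $z$.
\end{lemma}

\begin{proof}
One inequality is the local boundedness of $\delta_u$. By the open mapping theorem, each $F\in\TT$ can be written as $G+\varphi_zH$ with $\|G\|\le C\|F(z)\|_Y$ and $\|H\|\le C\|F\|$. Therefore
$$\|F(u)\|_{\TT_u}\le C\|F(u)\|_Y+C\big(\|\delta_u-\delta_z\|+|\varphi_z(u)|\big)\|F\|.$$
For $u$ near $z$ the coefficient of $\|F\|$ is at most $1/2$. Take the infimum over all $F$ with a given value at $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:counter}{\rm(b)}]
Let $\F$ satisfy (a) on $\U$, and fix a conformal $\varphi:\U\to\D$. Let $\Gamma$ be the set of triples $(k,z,\lambda)$ with $k\ge1$, $z\in\U$ and $\lambda$ in the unit ball of $(\F_z^{(k)})^*$. For each triple choose $g_{k,z,\lambda}$ as in Proposition \ref{prop:dual}. Put $\Sigma=\ell_\infty(\Gamma)$ and
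$$\tilde f(u)=\Big((1-|\varphi(z)|)\,(g_{k,z,\lambda}f)(\varphi_z(u))\Big)_{(k,z,\lambda)\in\Gamma}.$$
Since $1-|\varphi_z(u)|\ge\frac12(1-|\varphi(z)|)(1-|\varphi(u)|)$, we have $\|\tilde f(u)\|\le2\|f\|/(1-|\varphi(u)|)$. Being coordinatewise analytic and locally bounded, $\tilde f$ is analytic.

By Proposition \ref{prop:dual}(a), $J_zf=0$ implies $J_z\tilde f=0$. By Proposition \ref{prop:dual}(b) and the chain rule,
\begin{equation}\label{eq:emb}
\|J_zf\|_z\le C_{z,n}\|J_z\tilde f\|_{\Sigma^n}.
\end{equation}
So $f$ and $\tilde f$ have the same zeros, with the same orders. If $\chi:\U\to\D$ is conformal, then applying this to $(\chi-\chi(u))f$ gives $\widetilde{\chi f}=\chi\tilde f$. It follows that $\tilde\F=\{\tilde f:f\in\F\}$, with the norm of $\F$, is admissible. Its Rochberg spaces are isometric to those of $\F$, so it satisfies (a). By \eqref{eq:emb} they are closed in $\Sigma^n$.

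Suppose that an admissible space $\TT$ of functions $\U\to\Sigma^n$ had $\TT_z=\tilde\F_z^{(n)}$ for all $z$. Apply Lemma \ref{lem:closed} to $\TT$ and to the acceptable space that Theorem \ref{th:iso} attaches to $\tilde\F$. The norms of $\TT_z$ and of $\tilde\F^{(n)}_z$ are then both locally uniformly equivalent to that of $\Sigma^n$. This contradicts (a). So $\tilde\F$ has both properties.
\end{proof}

\subsection{The Kalton--Peck scale}
The same method shows that Theorem \ref{th:couples} cannot be extended to $a=0$, $b=1$ by any choice of endpoint spaces. Let $Z_\theta^{(n)}$ be the Rochberg spaces of $(\ell_\infty,\ell_1)$; for $n=2$ they are isomorphic to the Kalton--Peck spaces.

\begin{proposition}
Let $n\ge2$ and $\frac12<\theta<1$. There is no Banach couple $(Y_0,Y_1)$ with $[Y_0,Y_1]_{1/2}\simeq Z_{1/2}^{(n)}$ and $[Y_0,Y_1]_\theta\simeq Z_\theta^{(n)}$.
\end{proposition}

\begin{proof}
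The type $2$ estimate in \cite[Lemma 4.3]{CCC} gives $\beta_N(Z_{1/2}^{(n)})\le CN^{-1/2}\log^{n-1}N$. The estimate $\|(0,\dots,0,\sum_{i\le N}\pm e_i)\|_\theta\ge cN^\theta\log^{n-1}N$ at the end of \cite[\S5]{CCC} gives $\beta_N(Z_\theta^{(n)})\ge cN^{\theta-1}\log^{n-1}N$. If the couple existed, take $h$ from Lemma \ref{lem:type} for its Calder\'on space at $\theta$. Apply the three lines theorem to $e^{u^2}h(u)$ on $\frac12\le\Re u<1$, using \eqref{eq:strip}. This yields
$$N^{\theta-1}\log^{n-1}N\le C\big(N^{-1/2}\log^{n-1}N\big)^{2(1-\theta)},$$
which is false for large $N$.
\end{proof}

Two points remain open. The space in Theorem \ref{th:counter} is not the Calder\'on space of a couple, and we do not know whether the spaces $Z_z^{(n)}$, $z\in\St$, are the fibres of some admissible space. By the results above, such a space could neither contain the jets nor come from a couple. Nor do we know whether the logarithmic factor in \eqref{eq:lower} can be removed for every subdomain.

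\end{document}
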